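# Sequential Elicitation of Noisy Secrets for Arbitrary Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the multi-party computation game of Smorodinsky and Tennenholtz, in which agents share the result of a computation but pay individually to learn its inputs. Their solution covers anonymous functions, identical priors and broadcast communication. We treat arbitrary functions, arbitrary independent priors and all mechanisms, assuming that agents learn their inputs with some noise.

Our main result is a polynomial-time construction of a sequential mechanism in which computing and reporting truthfully is an exact equilibrium. Once costs are reduced by a constant factor, it nearly matches the smallest error in any equilibrium of any mechanism. The constant does not depend on the function, the priors or the number of agents, and such a reduction is necessary unless NP ⊆ BPP. The proof also gives a sharp bound on the total effort that any mechanism can elicit, and a constant-factor algorithm for evaluating an arbitrary function from costly noisy tests.

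## 1 Introduction

In a multi-party computation game a center evaluates a function of secrets held by a set of agents. Every agent benefits from a correct result. However, an agent must pay to learn his own secret, and he may prefer to submit a guess.

Smorodinsky and Tennenholtz (2004) asked when a mechanism can overcome this free riding, and how such a mechanism can be found. They answered both questions for anonymous functions of identically distributed bits under broadcast communication. They left unequal priors and the power of probabilistic mechanisms for further study.

We take up both questions for arbitrary functions. Our main assumption is that an agent who pays learns his secret imperfectly. Even a little noise changes the problem.

**Example 1** *Suppose that $n$ agents hold fair bits and want their majority. If bits are read exactly, an agent is pivotal with probability of order $1/\sqrt n$. All agents will then compute at a cost of that order, for a total effort of order $\sqrt n$. Now let each reading be wrong with probability $0.01$. Theorem 2 shows that the total expected cost is at most $49$, for every $n$, in every equilibrium of every mechanism.*

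Effort is therefore scarce, and the center must direct it to the right agents. This may require approaching them in sequence.

**Example 2** *Agent $0$ holds a uniformly random index $i\in\{1,\dots,n\}$, where $n\ge3$. The others hold fair bits, and the desired result is the bit of agent $i$. Each computation costs $0.25$ and fails with probability $0.1$. If everyone is approached at once, no bit holder computes, since he gains at most $1/(2n)$. Suppose instead that the center approaches agent $0$, and then the agent he names, or a random agent if he reports a failure. Both now compute, and the error is below $0.1$.*

In this example the center cannot simply give up after a reported failure. Agent $0$ would then name someone anyway, because other agents' effort is free to him. So a good order of questions does not by itself give an equilibrium.

Informally, our contributions are the following.

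- We construct in polynomial time a sequential mechanism that nearly matches the error of all mechanisms, up to a constant factor in costs.
- We prove a sharp bound on the total effort in any equilibrium.
- We give a constant-factor algorithm for evaluating any function from costly noisy tests.
- We turn any decision tree into a mechanism with an exact truthful equilibrium, without payments.
- We give an approximate criterion and an efficient approximate test for the existence of an accurate mechanism, and show that the slack in costs is necessary for efficiency.

## 2 Model

Each agent $j\in N=\{1,\dots,n\}$ has a secret $s_j$ from a finite set. By paying $c_j\ge0$ he can *compute*, which shows him a signal $t_j$ from a finite set $B_j$. Nobody else observes whether he computes. The pairs $(s_j,t_j)$ are independent across agents. Their distributions are known and may differ. Let $p>0$ be the smallest probability of a signal.

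Signals are noisy. For some $0<\eta<1$, writing $\rho=1-\eta$, we assume that

$$E\big[E[u(s_j)\mid t_j]^2\big]\le\rho^2\,E[u(s_j)^2]$$

for every $j$ and every function $u$ of mean zero. A bit that is misread with probability $\nu<1/2$ satisfies this with $\eta=2\nu$. A computation that fails with probability $\nu$ satisfies it with $\eta=\nu/2$, for any set of secrets.

The desired function $G(s)$ has $R\ge2$ possible values and is given as a black box. The center makes one public announcement $Y$, which is either a value or a *blank*. An agent receives $1$ if $Y=G(s)$ and $0$ otherwise, less his cost if he computed. A blank is never correct. It is an addition to the original model, and Section 5.2 shows what can be done without it.

### 2.1 Sequential Mechanisms

A *mechanism* is any finite protocol among the center and the agents that ends with an announcement. It may use private channels and randomness. It is *sequential* if the center approaches agents one at a time, each at most once, and asks for their signals. An equilibrium is *truthful* if every approached agent computes and reports his signal.

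**Definition 1** *A mechanism is $e$-appropriate at costs $c$ if it has an equilibrium with error $\Pr(Y\ne G(s))\le e$. We write $\mathrm{opt}(c)$ for the infimum of the values $e$ for which such a mechanism exists.*

A *decision tree* $T$ reads signals adaptively, each at most once, and then makes an announcement. It may be randomized. If it reads $t_j$ with probability $P_j$, then $\mathrm{cost}(T)=\sum_jc_jP_j$. Its error is denoted by $\mathrm{err}(T)$.

Every equilibrium induces a decision tree with the same error and the same expected total cost: simulate all parties, and read $t_j$ when $j$ computes.

### 2.2 Influence

Identify the values of $G$ with the standard basis vectors of $\mathbb R^R$, and the blank with $0$. The posterior distribution of the result is $h(t)=E[G(s)\mid t]$. No tree has error below $e_0=1-E\max_yh_y$. Also, $1-E|h|^2\le2e_0$.

For a vector-valued function of independent variables, put $\|f\|^2=E|f|^2$. We use the orthogonal decomposition $f=\sum_{S\subseteq N}f_S$ (O'Donnell 2014, Chapter 8). Here $f_S$ depends only on the coordinates in $S$ and has mean zero in each of them. If $E_j$ averages over coordinate $j$, the *influence* of $j$ is

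$$I_j(f)=\|f-E_jf\|^2=\sum_{S\ni j}\|f_S\|^2 .$$

Conditioning on $t$ is a tensor product of one-agent operators. Each of them fixes constants, and maps mean-zero functions to mean-zero functions with norm at most $\rho$. Hence

$$\|h_S\|\le\rho^{|S|}\|G_S\|. \tag{1}$$

A *history* $\sigma$ specifies the signals of some agents, and $h^\sigma$ is $h$ with those signals fixed. Average $G$ over those agents' secrets, conditional on $\sigma$. The result has norm at most $1$, and (1) applies to it and $h^\sigma$. Since $\rho^{-2}\ge\exp(2\eta)$,

$$\sum_S\big(\exp(2\eta|S|)-1\big)\|h^\sigma_S\|^2\le1-E\big[|h|^2\mid\sigma\big]. \tag{2}$$

For the empty history this gives

$$\sum_jI_j(h)\le e_0/\eta. \tag{3}$$

## 3 Constructing appropriate mechanisms

In running times, a call to $G$ or a draw from one of the given distributions counts as one step. Our main result is the following.

**Theorem 1** *For $\varepsilon,\delta\in(0,1)$ there is a number*

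$$\theta=\Omega\!\left(\frac{\varepsilon^3\eta^3}{R\log(2/\varepsilon)}\right)$$

*with the following property. Given any $G$, priors and costs $c$, a randomized algorithm outputs a sequential mechanism. With probability at least $1-\delta$, this mechanism has a truthful equilibrium at costs $\theta c$, with error at most*

$$(1+\varepsilon)\,\mathrm{opt}(c)+\delta .$$

*Both the algorithm and the mechanism run in time polynomial in $n,R,1/p,1/\eta,1/\varepsilon,1/\delta$.*

The proof has three parts. We show that every equilibrium induces a cheap tree, we find a tree that competes with all cheap trees, and we turn that tree into a mechanism.

### 3.1 How much effort can be elicited

**Theorem 2** *In any equilibrium of any mechanism, the error $e$ and the expected total cost $C$ satisfy $C\le\frac{1-\eta}{\eta}\,e$.*

**Proof:** The announcement is a function of $t$ and of coins that are independent of $(s,t)$. Put $g(t)=E[Y\mid t]$. Then $\|g\|\le1$ and $1-e=\langle g,h\rangle$.

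Agent $j$ can *fake* his computation. He draws an independent copy of $t_j$ and follows his equilibrium strategy with it, paying nothing. The probability of a correct result becomes $\langle E_jg,h\rangle$. Since this deviation is not profitable,

$$c_jP_j\le\sum_{S\ni j}\langle g_S,h_S\rangle .$$

Let $w_S=\|g_S\|\,\|G_S\|$. By Cauchy–Schwarz, $\sum_Sw_S\le1$. By (1), $\langle g_S,h_S\rangle\le\rho^{|S|}w_S$. Therefore

$$C\le\sum_S|S|\rho^{|S|}w_S,\qquad e\ge\sum_S(1-\rho^{|S|})w_S .$$

Finally, $d\rho^d\le\rho+\dots+\rho^d=\frac{\rho}{\eta}(1-\rho^d)$ for every $d\ge0$. QED

Equality holds for a single agent who reports a fair bit, misreads it with probability $\eta/2$, and has cost $\rho/2$.

Faking does not change the distribution of messages. So Theorem 2, and with it Theorem 1, remains true if the competing mechanisms may make payments based on the messages.

### 3.2 Whom to approach

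Fix $\varepsilon,\delta\in(0,1)$ and a threshold $\tau>0$. Set

$$k=\left\lceil\frac{\ln(1+128/\varepsilon^2)}{2\eta}\right\rceil,\qquad\zeta=\frac{\varepsilon\delta}{66kn}.$$

The *influence tree* acts as follows at a history $\sigma$.

- Step One: Estimate $I_j(h^\sigma)$ for every unread $j$, and every coordinate of $E[G\mid\sigma]$, to within $\zeta$.
- Step Two: If some agent's estimate is at least $\tau c_j+\zeta$, read the signal of the first such agent and repeat.
- Step Three: Otherwise announce the value with the largest estimated probability.

The estimates are obtained by sampling. Draw $t$ given $\sigma$, and draw $s,s'$ independently given $t$. Redraw $t_j$, and draw $s''$ given the new signals. Then

$$I_j(h^\sigma)=\Pr(G(s)=G(s'))-\Pr(G(s)=G(s'')).$$

We draw the random seed for these samples once and reuse it at all histories. There are at most $(1+1/p)^n$ histories. By Hoeffding's inequality and a union bound, polynomially many samples make all estimates accurate with probability $1-\delta$. Once the seed is fixed, the tree is deterministic and can be followed in polynomial time.

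**Theorem 3** *If all estimates are accurate, the influence tree $T$ has $\mathrm{cost}(T)\le e_0/(\eta\tau)$. Moreover, for every decision tree $T^*$,*

$$\mathrm{err}(T)\le(1+\varepsilon)\,\mathrm{err}(T^*)+\frac{32k\tau}{\varepsilon}\,\mathrm{cost}(T^*)+\delta .$$

The proof uses a lemma whose single-level case is an argument of Schramm and Steif (2010).

**Lemma 1** *Let $u=\sum_{1\le|S|\le k}u_S$. Let $\mathcal F$ consist of the coins and observations of a tree that reads $t_j$ with probability $P_j$. Then $\|E[u\mid\mathcal F]\|^2\le k\sum_jP_jI_j(u)$.*

**Proof:** By averaging over the coins, we may assume that the tree is deterministic. Suppose first that all components of $u$ have the same size $d\ge1$.

Consider a leaf $\ell$, and let $A$ be the set of signals read there. The restriction $u^\ell$ has constant component $E[u\mid\ell]$. If $|S|=d$ and $S\cap A=\emptyset$, its component on $S$ is $u_S$. Hence

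$$E[|u|^2\mid\ell]\ge|E[u\mid\ell]|^2+\sum_{S\cap A=\emptyset}\|u_S\|^2 .$$

Averaging over the leaves gives

$$\|E[u\mid\mathcal F]\|^2\le\sum_S\Pr(S\cap A\ne\emptyset)\|u_S\|^2\le\sum_jP_jI_j(u).$$

For general $u$, apply this to each of the $k$ levels and use Cauchy–Schwarz. QED

**Proof of Theorem 3:** If $T$ reads $t_j$ at $\sigma$, then

$$\tau c_j\le I_j(h^\sigma)=E[|h-E_jh|^2\mid\sigma].$$

The histories at which $T$ reads $t_j$ are disjoint events, so $\tau c_jP_j\le I_j(h)$. The cost bound follows from (3).

For the error, write $e^*=\mathrm{err}(T^*)$ and $C^*=\mathrm{cost}(T^*)$. Run $T$ until it stops, at a history $\sigma$. Then run $T^*$ on the same signals. Let $m$ be the posterior distribution of $G$ after the first run, and $m'$ the posterior after both.

We first show that the second run changes the posterior very little. Given $\sigma$, the tree $T^*$ is a decision tree on the unread signals, and each of these has $I_j(h^\sigma)\le\tau c_j+2\zeta$. Split the nonconstant part of $h^\sigma$ into its levels up to $k$ and its levels above $k$. Apply Lemma 1 to the first part. For the second part use (2), and the fact that conditioning does not increase the norm. Averaging over $\sigma$ gives

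$$E|m'-m|^2\le2k(\tau C^*+2n\zeta)+\frac{4e_0}{\exp(2\eta k)-1}. \tag{4}$$

Next we compare the two decisions. Let $y$ maximize $m_y$, let $y'$ maximize $m'_{y'}$, and put $D=m'_{y'}-m'_y$. Since $m_y\ge m_{y'}$, we have $D\le\sqrt2\,|m'-m|$. There are two cases in which $D>0$.

- If $D>\varepsilon/8$, then $D\le16|m'-m|^2/\varepsilon$.
- If $0<D\le\varepsilon/8$, then $m'_{y'}\le(1+D)/2\le3/4$, and so $D\le\frac\varepsilon2(1-m'_{y'})$.

Announcing $y$ has error $E[1-m'_{y'}]+E[D]$. Also $E[1-m'_{y'}]\le e^*$, since $y'$ is the best announcement given information that includes that of $T^*$. The error of announcing $y$ is therefore at most

$$\Big(1+\frac\varepsilon2\Big)e^*+\frac{16}{\varepsilon}E|m'-m|^2. \tag{5}$$

Step Three loses at most $2\zeta$ more. Substitute (4) into (5). By the choice of $k$, the last term of (4) contributes at most $\varepsilon e_0/2\le\varepsilon e^*/2$. The terms containing $\zeta$ total at most $\delta$. QED

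Theorem 3 has a consequence that does not involve incentives. Suppose that some tree has error at most $e$ and cost at most $C$, where $e,C>0$. Take $\tau=\varepsilon^2e/(32kC)$. The influence tree then has error at most $(1+2\varepsilon)e+\delta$ and cost

$$O\!\left(\frac{\log(2/\varepsilon)}{\varepsilon^2\eta^2}\right)\cdot C ,$$

whatever the function and the number of tests.

### 3.3 Making the agents compute

Let $T$ be a deterministic tree that can be followed in polynomial time. The center will simulate $T$. Each time it approaches an agent $j$, it pays a *toll*: it abandons the computation with probability $a_j=\min(1,Rc_j)$. It keeps only the questions that are worth their toll. We will see that such a question is also worth its cost to the agent.

Set

$$\gamma=\frac{\delta}{4n^2},\qquad\alpha=\frac1{2\lceil5R/(p\gamma)\rceil},\qquad\xi=\gamma\alpha^2 .$$

The *slot* $(j,d)$ is reached when the simulated tree requests $t_j$ at its $d$th step. A *configuration* gives each slot one of three settings.

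- *Stop.* Halt and announce a uniformly random value.
- *Skip with $b\in B_j$.* Pass $b$ to $T$ without approaching $j$.
- *Ask*, with a map $\phi:B_j\to B_j$ and bonuses $z:B_j\to\{0,\alpha,2\alpha,\dots,1\}$. Approach $j$ privately and tell him only $d$. Let $b$ be the image of his reply under $\phi$.
  - With probability $a_j$, halt with a blank.
  - With probability $(1-a_j)\gamma$, halt. Announce a uniformly random value with probability $z(b)$, and a blank otherwise.
  - With the remaining probability, pass $b$ to $T$.

If $T$ reaches a leaf, the center makes its announcement. Let $U$ be the probability of a correct result when agents are truthful, and define

$$\Phi=U-2\gamma\sum_{\text{ask slots}}\ \sum_b\big(z(b)-\tfrac12\big)^2 .$$

The configuration is chosen by local search, before any agent is approached. A *closing move* changes an ask slot to stop or to skip. A *tuning move* changes one bonus of an ask slot by $\pm\alpha$, together with at most one value of that slot's $\phi$.

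- Step One: Set every slot to ask, with $\phi$ the identity and $z\equiv1/2$.
- Step Two: By simulation, estimate to within $\xi$ the change in $\Phi$ caused by each possible move.
- Step Three: Make a closing move whose estimate is at least $-2\gamma$, or a tuning move whose estimate is at least $2\xi$, and return to Step Two. If there is no such move, output the configuration.

**Theorem 4** *With probability at least $1-\delta$, the search ends in polynomial time, and the resulting mechanism has a truthful equilibrium with error at most $\mathrm{err}(T)+R\,\mathrm{cost}(T)+\delta$.*

**Proof:** Suppose that all estimates are accurate. There are at most $n^2$ closing moves, and each lowers $\Phi$ by at most $3\gamma$. Each tuning move raises $\Phi$ by at least $\xi$. Since $\Phi$ starts nonnegative and never exceeds $1$, there are at most $2/\xi$ tuning moves. Polynomially many samples therefore make all the estimates accurate with probability $1-\delta$.

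Initially $\Phi=U\ge1-\mathrm{err}(T)-R\,\mathrm{cost}(T)-n\gamma$, by a union bound. The search loses at most $3n^2\gamma$, and $U\ge\Phi$ always. This proves the error bound.

In the final configuration, every tuning move raises $\Phi$ by less than $3\xi$, and every closing move lowers $\Phi$ by more than $\gamma$. A closing move also lowers $U$ by more than $\gamma$, since it cannot increase the penalty in $\Phi$.

Now fix an ask slot of agent $j$, and let the other agents be truthful. Whether the slot is reached does not depend on $(s_j,t_j)$ or on the strategy of $j$. At most one of his slots is reached in any run, so we can check his incentives one slot at a time.

Let $P$ be the probability of reaching the slot, and write $p_t=\Pr(t_j=t)$. Given $t_j=t$, let $w(t,b)$ be the probability that the slot is reached and the result is correct, if $b$ is simply passed to $T$ there. Under the actual setting, a reply mapped to $b$ gives

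$$u(t,b)=(1-a_j)\big[(1-\gamma)\,w(t,b)+\gamma z(b)P/R\big].$$

The runs through this slot contribute $W=\sum_tp_tu(t,\phi(t))$ to $U$. The rest of $U$ does not depend on the slot's setting. Comparing with the closing moves gives

$$W>P/R+\gamma,\qquad W>\sum_tp_tw(t,b)\quad\text{for every }b. \tag{6}$$

Since $W\le(1-a_j)P$, we have $(1-a_j)P>\gamma$. In particular $a_j<1$, so $a_j=Rc_j$.

*Guessing does not pay.* By (6), any reply made without computing yields at most $(1-a_j)W$. The agent loses at least $a_jW\ge c_jP$, and $c_jP$ is the expected cost that he saves.

*Lying does not pay.* Let $\lambda=(1-a_j)\gamma P/R$ be the coefficient of $z(b)$ in $u(t,b)$. Then $\gamma^2/R\le\lambda\le\gamma$.

No bonus equals $0$ or $1$. Otherwise, moving it by $\alpha$ towards $1/2$ would raise $\Phi$ by at least $2\gamma(\alpha-\alpha^2)-\gamma\alpha\ge3\xi$.

Fix a signal $t$, let $b=\phi(t)$, and let $b'\ne b$. Put $Q=\Pr(\phi(t_j)=b)$, and consider two tuning moves.

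1. Raise $z(b)$ by $\alpha$. This changes $U$ by $\lambda\alpha Q$.
2. Lower $z(b)$ by $\alpha$ and set $\phi(t)=b'$. This changes $U$ by $-\lambda\alpha(Q-p_t)+p_t\big(u(t,b')-u(t,b)\big)$.

The two changes in the penalty sum to $4\gamma\alpha^2$. Each move raises $\Phi$ by less than $3\xi$, so

$$p_t\big(\lambda\alpha+u(t,b')-u(t,b)\big)<4\gamma\alpha^2+6\xi=10\gamma\alpha^2\le p\lambda\alpha .$$

Hence $u(t,b')<u(t,b)$, and the truth is a best reply for every signal. QED

**Proof of Theorem 1:** Build the influence tree $T$ for costs $c$, with $\tau=\varepsilon^2\eta/(32k)$. Consider any equilibrium at costs $c$, with error $e$. By Theorem 2 it induces a tree of cost at most $e/\eta$. Theorem 3 then gives $\mathrm{err}(T)\le(1+2\varepsilon)e+\delta$.

Put $\theta=\varepsilon\eta\tau/R$. At costs $\theta c$, the cost of $T$ is at most $\theta e_0/(\eta\tau)=\varepsilon e_0/R$. Apply Theorem 4 at these costs. Since $e_0\le e$, we obtain a truthful equilibrium with error at most $(1+3\varepsilon)e+2\delta$, with probability at least $1-2\delta$.

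The construction does not depend on the competing equilibrium, so we may take the infimum over $e$. Replacing $\varepsilon$ by $\varepsilon/3$ and $\delta$ by $\delta/2$ completes the proof. QED

## 4 The existence of appropriate mechanisms

Consider a single decision maker who values the result at $1$ and pays everybody's costs. His smallest possible loss is

$$\Lambda(c)=\min_T\big(\mathrm{err}(T)+\mathrm{cost}(T)\big).$$

Up to a constant factor in costs, a group of any size achieves what this one person would.

**Theorem 5** *For every $\varepsilon\in(0,1)$,*

$$\frac{\Lambda(\varepsilon\eta c)}{1+\varepsilon}\le\mathrm{opt}(c)\le\Lambda(Rc).$$

*Moreover, with $\theta$ as in Theorem 1, one can compute in polynomial time a number $\hat e$ such that, with probability at least $1-2\delta$,*

$$\mathrm{opt}(\theta c)-\delta\le\hat e\le(1+\varepsilon)\,\mathrm{opt}(c)+2\delta .$$

**Proof:** By Theorem 2, an equilibrium with error $e$ induces a tree that costs at most $\varepsilon e$ at costs $\varepsilon\eta c$. This gives the lower bound. For the upper bound, apply Theorem 4 to a deterministic tree attaining $\Lambda(Rc)$, disregarding running time, and let $\delta\to0$. To obtain $\hat e$, estimate the error of the mechanism of Theorem 1 by simulation. QED

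One might hope for an efficient construction that does not reduce the costs at all. In fact no absolute constant suffices.

**Theorem 6** *Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the factor $\theta$ in Theorem 1 cannot be replaced by a positive constant independent of $\varepsilon$. This holds even for $\eta=1/4$ and binary secrets, signals and results.*

**Proof:** Suppose that a constant $\theta\le1$ works. Fix an integer $\kappa\ge192/\theta$, and let $K=2\kappa$. Guruswami and Lee (2018) proved that it is NP-hard to distinguish the following cases for a $K$-uniform hypergraph on $n$ vertices:

(a) There is a $\kappa$-coloring of the vertices in which every edge contains every color.

(b) Every set of at least $n/2$ vertices contains an edge.

Let the agents be the vertices, and put $q=1/(8\kappa n)$. Each secret is $1$ with probability $2q$, and $t_j$ is $s_j$ multiplied by an independent fair bit. Their correlation is at most $1/\sqrt2<3/4$. Let $G=1$ exactly when some edge consists of ones. Agent $j$, of degree $d_j$, has cost $c_j=\kappa d_jq^K/8$.

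Given any $t$, we have $s=t$ with probability at least $1-2nq\ge3/4$. So announcing $G(t)$ attains the error $e_0$, and under any strategies the error is at least

$$e_0+\tfrac12\Pr(Y\ne G(t)). \tag{7}$$

In case (a), the center approaches a random color class. If all replies are $0$, it announces $0$. Otherwise it approaches everyone else and announces $G$ of the replies. Agents are told nothing.

Agent $j$ is approached with probability at most $1/\kappa+nq\le2/\kappa$, so his expected cost is at most $d_jq^K/4$. He is pivotal for $G(t)$ whenever the ones among the other agents are exactly the rest of an edge containing him. This has probability at least $d_jq^{K-1}/2$. By (7), either guess raises the error by at least $d_jq^K/4$, and lying cannot lower it. Hence $\mathrm{opt}(c)=e_0$.

In case (b), suppose that an equilibrium at costs $\theta c$ has error below $e_0+q^K/8$. By (7), $\Pr(Y\ne G(t))<q^K/4$. Redrawing $t_j$ changes $G(t)$ with probability at most $2d_jq^K$. So if $d_j\ge1$, faking by $j$ changes $Y$ with probability at most $3d_jq^K$. Faking is not profitable, and therefore $P_j\le24/(\theta\kappa)\le1/8$.

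The all-zero signal vector has probability at least $1/2$. On this vector the induced tree thus reads at most $n/4$ non-isolated vertices in expectation. With probability at least $1/2$ over its coins it reads at most $n/2$ of them, and by (b) it then misses a whole edge. Its announcement is the same on the zero vector and on the indicator of that edge, so it disagrees with $G$ on one of them. Each has probability at least $q^K/2$. This gives $\Pr(Y\ne G(t))\ge q^K/4$, a contradiction.

Now run the supposed algorithm with $\varepsilon=\delta=q^K/32$, which is inverse polynomial in $n$. With high probability the error of its mechanism is at most $e_0+q^K/16$ in case (a), and at least $e_0+q^K/8$ in case (b). Estimating this error and $e_0$ by sampling distinguishes the cases. QED

## 5 Extensions: Privacy and Randomness

The mechanism of Theorem 1 uses private channels, random choices and blanks. We now ask how much these features contribute when running time is disregarded, and then return to exact secrets.

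### 5.1 Privacy

**Proposition 1** *There is a sequential mechanism, with all replies broadcast, that has a truthful equilibrium at costs $\varepsilon\eta c/R$ with error at most $(1+\varepsilon)\,\mathrm{opt}(c)$.*

**Proof:** After each reply of agent $j$, halt with a blank with probability $a_j=\min(1,\varepsilon\eta c_j)$. Let $V(\sigma)\ge1/R$ be the largest probability of a correct result from history $\sigma$, over all trees that pay these tolls. The center follows a policy that is optimal at every history.

Suppose that $j$ is approached at $\sigma$. Then $a_j<1$, and truthful computing yields $V(\sigma)$. A false report selects a continuation that was also available after the true report, so it cannot help. A guess selects a continuation that was available at $\sigma$ itself, so it yields at most $(1-a_j)V(\sigma)$. The loss is at least $a_j/R$, which is his cost.

The error is at most $\Lambda(\varepsilon\eta c)$, and Theorem 5 applies. QED

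### 5.2 Deterministic Mechanisms

**Proposition 2** *There is $\theta'>0$, depending only on $\varepsilon$, $\eta$ and $p$, with the following property. Some deterministic mechanism approaches a fixed set of agents at once, never announces a blank, and has a truthful equilibrium at costs $\theta'c$ with error at most $(1+3\varepsilon)\,\mathrm{opt}(c)$.*

**Proof:** Let $k$ be as in Section 3.2, and put $\tau=(\varepsilon^2\eta/32k)^2(p/9)^k$. Let $A=\{j:I_j(h)\ge\tau c_j\}$. By (3), reading $A$ costs at most $e_0/(\eta\tau)$.

Let $h'$ be the part of $h$ on levels up to $k$. For the history $\sigma$ given by the signals in $A$, and for $j\notin A$, put $X_j=I_j((h')^\sigma)$. A function $f$ on levels up to $k$ satisfies $E|f|^4\le(9/p)^k\|f\|^4$ (O'Donnell 2014, Theorem 10.21; the vector case follows by Minkowski's inequality). Applying this to $h'-E_jh'$ gives $E[X_j^2]\le(9/p)^kI_j(h)^2$.

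Consider the tree induced by an equilibrium with error $e$. Cauchy–Schwarz, applied twice, together with (3) and Theorem 2, gives

$$\sum_{j\notin A}E\big[\Pr(j\text{ is read}\mid\sigma)X_j\big]\le(9/p)^{k/2}\sum_{j\notin A}\sqrt{P_j}\,I_j(h)\le(9/p)^{k/2}\frac{\sqrt\tau\,e}{\eta}=\frac{\varepsilon^2e}{32k}.$$

Repeat the derivation of (4), splitting $h$ into $h'$ and $h-h'$. The first term of (4) becomes $\varepsilon^2e/16$. By (5), the best announcement based on $A$ has error at most $(1+2\varepsilon)e$.

Put $\theta'=\varepsilon\eta\tau$. Choose a set of agents, and a deterministic rule without blanks based on their signals, to minimize the error plus the total cost at $\theta'c$. The minimum is at most $(1+3\varepsilon)e$. A profitable lie would give a better rule for the same set. A profitable guess would give a better choice with that agent removed. QED

The factor $\theta'$ is exponentially small in $1/\eta$ and depends on $p$. Example 2 shows that a dependence on $p$ is unavoidable when agents are approached at once. Sequential elicitation removes it.

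### 5.3 Probabilistic Mechanisms for Exact Secrets

Finally, consider the original model. The function $G$ is anonymous, secrets are bits that are read exactly, each equals $1$ with probability $q\in[1/2,1)$, and $c_1\le\dots\le c_n$. Let $\pi$ be the probability that a given agent is pivotal, and put $b_j=\min(1,(1-q)\pi/c_j)$, with $b_j=1$ if $c_j=0$. Let $r_d$ be the probability that $d-1$ secrets leave $G$ undetermined.

**Proposition 3** *A mechanism with error zero in equilibrium exists if and only if $\sum_{j\ge i}b_j\ge\sum_{d\ge i}r_d$ for $i=1,\dots,n$.*

**Proof:** Suppose that such an equilibrium exists. An agent who acts as if his secret were $1$, without computing, causes error $(1-q)\pi$. Hence $P_j\le b_j$. In the order in which they are read, the secrets are still independent and identically distributed. So at least $d$ of them are read with probability at least $r_d$. At most $i-1$ of the agents read have index below $i$, which gives $\sum_{j\ge i}P_j\ge\sum_{d\ge i}r_d$.

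Conversely, both sequences are nonincreasing, so the inequalities imply $b\ge Mr$ for some doubly stochastic matrix $M$ (Marshall, Olkin, & Arnold 2011). By Birkhoff's theorem, $M$ describes a random order of the agents. Approach them privately in this order, telling them nothing, until $G$ is determined. Then $P_j\le b_j$. A guess causes error at least $(1-q)\pi\ge c_jP_j$, and lying gains nothing. QED

## 6 Discussion

The game and the existence question are due to Smorodinsky and Tennenholtz (2004). Their companion paper (Smorodinsky & Tennenholtz 2006) studies private channels for anonymous functions. Gershkov and Szentes (2009) study optimal sequential mechanisms for identical voters with costly signals about a common state. Those signals are correlated, so that model lies outside ours.

Theorem 2 belongs with the impossibility results for public goods of Mailath and Postlewaite (1990) and the bounds on pivotality of Al-Najjar and Smorodinsky (2000). In those works total incentives can grow like $\sqrt n$. Here they stay bounded, because effort can be faked and matters only through a noisy signal.

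The closest algorithmic work is that of Blanc, Lange and Tan (2021), from which we take the idea of comparing influence with price. For noiseless uniform bits they obtain error $O(\varepsilon)$, at $\mathrm{Inf}(f)/\varepsilon^2$ times the optimal cost for error $\varepsilon$. The total influence $\mathrm{Inf}(f)$ can be as large as $n$. Their work on reconstructing trees (Blanc, Lange, & Tan 2022) uses noisy influences, and gives depth cubic in the logarithm of the optimal size. Theorem 3 shows that for noisy tests a constant factor in cost suffices, with nearly optimal error, for every function and product prior.

The tolls are a form of money burning (Hartline & Roughgarden 2008). Dughmi, Hartline, Kleinberg and Niazadeh (2017) obtained exact incentive compatibility from samples in a setting with payments, by a different method.

Several questions remain. Theorem 1 requires noise and independence, and we do not know the best dependence of $\theta$ on $\varepsilon$ and $\eta$. As in the original game, the mechanism may have other equilibria besides the truthful one. We also do not know whether a polynomial-time mechanism can attain the guarantee of Theorem 1 under broadcast, or without blanks.
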